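\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\mm}{\mathfrak{M}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of weighted gradient estimates for linear elliptic equations with small BMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adimurthi, Mengesha and Phuc proved that the Dirichlet problem for $\dv\bA\nabla u=\dv\ff$ is well posed in $L^q_w$, for $1<q<\infty$ and $w\in A_q$, when the mean oscillation of $\bA$ and the Lipschitz constant of the boundary are small. We give a short proof of their theorem. The estimate for a constant matrix $\bE$ is applied with the weight $we^{-K|\bA-\bE|}$, and the result is integrated over all symmetric matrices $\bE$. This one integration replaces the comparison estimates, sharp maximal functions, level set arguments and commutators of earlier proofs. The unweighted $W^{1,p}$ theory is not quoted but is obtained along the way.
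\end{abstract}

\section{Introduction}

\subsection*{Background and the main result}
Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded domain, and consider the problem
\begin{equation}\label{pde}
\dv\bA(x)\nabla u=\dv\ff\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\bA$ is a measurable field of symmetric matrices such that
\begin{equation}\label{ell}
\lambda|\xi|^2\le\bA(x)\xi\cdot\xi\le\Lambda|\xi|^2\qquad\text{for all }x\text{ and }\xi,
\end{equation}
with $0<\lambda\le\Lambda$. Our subject is the inequality
\begin{equation}\label{main}
\int_\Omega|\nabla u|^qw\,dx\le C\int_\Omega|\ff|^qw\,dx,\qquad 1<q<\infty,\quad w\in A_q.
\end{equation}
For the Laplacian on $\RR^n$ it follows from the weighted bound of Coifman and Fefferman \cite{CF} for the Riesz transforms. Adimurthi, Mengesha and Phuc \cite[Theorem 2.1]{AMP} proved it, with existence and uniqueness, for coefficients of small mean oscillation on domains with small Lipschitz constant. We show that their theorem, restated as Theorem \ref{thm:main} below, follows quickly from the case of the Laplacian.

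Unweighted estimates for VMO coefficients go back to Chiarenza, Frasca and Longo \cite{CFL} in nondivergence form, and to Di Fazio \cite{DiF} and Iwaniec and Sbordone \cite{IS} in divergence form. These papers rely on commutators of singular integrals. Byun \cite{B} and Byun and Wang \cite{BW} treated small BMO coefficients and rough boundaries by the level set method of Caffarelli and Peral \cite{CP}.

For the full class $A_q$, Bul\'\i\v{c}ek, Diening and Schwarzacher \cite{BDS} proved \eqref{main} for continuous coefficients on $C^1$ domains. The proof in \cite{AMP} starts from the theorem of \cite{B}. It then compares $u$ with solutions of frozen problems on balls and half balls, and uses $C^{1,\alpha}$ estimates to bound a sharp maximal function of $\nabla u$. Dong and Kim \cite{DK} also work with sharp functions, as does the recent account \cite{DO} of the unweighted nondivergence theory. Yang, Yang and Yuan \cite{YYY} combine reverse H\"older inequalities for local solutions with a good-$\lambda$ argument of the type developed by Shen \cite{Sh}. Saari, Wang and Wei \cite{SWW} derive sparse bounds, and hence \eqref{main}, for VMO coefficients on $C^2$ domains, taking unweighted $L^p$ estimates as input. The papers \cite{DK,YYY} allow more general coefficients and domains than we do.

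\subsection*{The method}
The usual way to make $\bA-\bE$ small, for a constant matrix $\bE$, is to restrict to a ball. We use a weight instead. Suppose that $\dv\bA\nabla v=\dv\bg$ in a half-space and $v=0$ on its boundary. If the BMO seminorm of $\bA$ is small compared with $1/K$, then $we^{-K|\bA-\bE|}$ is an $A_q$ weight with a constant independent of $K$ and $\bE$. The constant coefficient estimate therefore gives
\[
\int|\nabla v|^q\,we^{-K|\bA-\bE|}\,dx\le C_1\int\big(|\bg|^q+|\bA-\bE|^q|\nabla v|^q\big)\,we^{-K|\bA-\bE|}\,dx .
\]
Now integrate in $\bE$. By translation invariance, the matrix $\bA(x)$ drops out of the inner integrals. By scaling, $|\bA-\bE|^q$ becomes a multiple of $K^{-q}$. For large $K$ the last term is absorbed, and the estimate for $\bA$ follows.

We have not found this averaging argument in the literature. The other ingredients are known. The stability of $A_q$ under multiplication by $e^b$, with $b$ small in BMO, underlies the conjugation method of Coifman, Rochberg and Weiss \cite{CRW}; see also \cite{HP,BMMST}. The treatment of very weak solutions by truncated weights built from the maximal function follows \cite{BDS}. Cutting off, flattening the boundary and reflecting are standard. The only outside results we use are the textbook facts in Lemma \ref{lem:classical}, the Lax--Milgram lemma, and basic properties of Sobolev spaces.

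\subsection*{Plan of the paper}
Section \ref{sec:statement} contains the notation and the theorem, and Section \ref{sec:weights} the facts about weights. In Section \ref{sec:reduction} the theorem is reduced to an a priori estimate with a lower order term. Section \ref{sec:local} carries out the averaging argument in a half-space, and Section \ref{sec:global} transfers the result to $\Omega$. The appendix, which is not needed for the proof, explains the choice of uniqueness class.

\section{Notation and statement of the theorem}\label{sec:statement}

\subsection{Notation}
We write $\langle g\rangle_D=\fint_Dg$ for the average of $g$ over $D$, and $s'=s/(s-1)$. Matrices carry the Euclidean norm, and $\RR^n_+=\{(x',x_n):x_n>0\}$. Cubes are open and have sides parallel to the axes. For a weight $w$ on $\RR^n$ and $1<q<\infty$, put
\[
[w]_{A_q}=\sup_B\,\langle w\rangle_B\,\langle w^{-1/(q-1)}\rangle_B^{q-1},\qquad
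[w]_{A_1}=\sup_B\,\langle w\rangle_B\,\|w^{-1}\|_{L^\infty(B)},
\]
where $B$ runs over all balls. The class $A_q$ consists of the weights with $[w]_{A_q}<\infty$. We also set $w(D)=\int_Dw$ and $\|g\|_{L^q_w(D)}^q=\int_D|g|^qw$. If $Q$ is a cube or $Q=\RR^n$, and $b$ is scalar or matrix valued, then
\[
\|b\|_{*,Q}=\sup_{\text{cubes }P\subset Q}\ \inf_{c}\ \fint_P|b-c|\,dx .
\]

Solutions and data are extended by zero outside their domains. We denote by $\mm h$ the Hardy--Littlewood maximal function of $|h|$, and we put
\[
\cI h(x)=\int_{\RR^n}\frac{|h(y)|}{|x-y|^{n-1}}\,dy .
\]

A \emph{weak solution} of \eqref{pde} is a function $u$ that lies in $W^{1,s}_0(\Omega)$ for some $s>1$ and satisfies
\begin{equation}\label{weak}
\int_\Omega(\bA\nabla u-\ff)\cdot\nabla\psi\,dx=0\qquad\text{for all }\psi\in C_c^\infty(\Omega).
\end{equation}
By mollification, \eqref{weak} then holds for all Lipschitz $\psi$ with compact support in $\Omega$. The hypotheses on $\bA$ and $\Omega$ are those of \cite{AMP}.

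\begin{defn}
The matrix $\bA$ is \emph{$(\delta,\KK)$-BMO} if
\[
\sup_{x\in\overline\Omega,\ 0<\rho<\KK}\ \fint_{B_\rho(x)\cap\Omega}\big|\bA-\langle\bA\rangle_{B_\rho(x)\cap\Omega}\big|\,dy<\delta .
\]
The domain $\Omega$ is \emph{$(\delta,\KK)$-Lip} if each $x_0\in\partial\Omega$ admits a Lipschitz function $\Gamma$ on $\RR^{n-1}$, with $\|\nabla\Gamma\|_{L^\infty}<\delta$, such that $\Omega\cap B_\KK(x_0)=\{x_n>\Gamma(x')\}\cap B_\KK(x_0)$ in suitable orthonormal coordinates.
\end{defn}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $1<q<\infty$ and $[w]_{A_q}\le M_0$. There are $p=p(n,q,M_0)>1$ and $\delta=\delta(\lambda,\Lambda,q,n,M_0)>0$ with the following property. Let $\KK>0$, let $\Omega$ be $(\delta,\KK)$-Lip, and let $\bA$ be symmetric, $(\delta,\KK)$-BMO and satisfy \eqref{ell}. Then, for each $\ff\in L^q_w(\Omega;\RR^n)$, problem \eqref{pde} has exactly one weak solution $u\in W^{1,p}_0(\Omega)$. This solution satisfies \eqref{main} with
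\[
C=C(\lambda,\Lambda,q,n,M_0,\diam(\Omega)/\KK),
\]
and it is the only weak solution whose gradient belongs to $L^q_w(\Omega;\RR^n)$.
\end{theorem}

The proof works equally for any smaller $p>1$, with $\delta$ then depending on $p$ as well.

A dilation preserves $[w]_{A_q}$, $\lambda$, $\Lambda$, $\delta$ and $\diam(\Omega)/\KK$. \emph{From now on we therefore take $\KK=40n$}, and write $d=\diam(\Omega)$.

\section{Preliminaries on weights}\label{sec:weights}

In this section $1<q<\infty$, $[w]_{A_q}\le M_0$ and $\sigma=w^{-1/(q-1)}$. Note that $[\sigma]_{A_{q'}}=[w]_{A_q}^{1/(q-1)}$. Constants depend only on $n,q,M_0$ unless otherwise indicated. Parts (a)--(c) of the first lemma can be found in \cite[Chapter 7]{Gra}, and part (d) is the John--Nirenberg inequality \cite{JN}.

\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item[\rm(a)] There are $r>1$ and $C_0$ such that $\langle w^r\rangle_B^{1/r}\le C_0\langle w\rangle_B$ and $\langle\sigma^r\rangle_B^{1/r}\le C_0\langle\sigma\rangle_B$ for all balls $B$.
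\item[\rm(b)] The operator $\mm$ and the Riesz transforms $R_j$ have norm at most $C$ on $L^q_w(\RR^n)$.
\item[\rm(c)] If $0\ne h\in L^1(\RR^n)$ and $0<\theta<1$, then $[(\mm h)^\theta]_{A_1}\le C(n,\theta)$.
\item[\rm(d)] There is $c_n>0$ such that, if $\|b\|_{*,\RR^n}\le c_n$, then $\fint_Be^{|b-\langle b\rangle_B|}\le2$ for all balls $B$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:elementary}
\begin{enumerate}
\item[\rm(a)] If $\Psi$ is an $L$-bi-Lipschitz map of $\RR^n$ onto itself, then $[w\circ\Psi]_{A_q}\le C(n,q,L)M_0$. The even weight $w(x',|x_n|)$ has $A_q$ constant at most $2^qM_0$.
\item[\rm(b)] $[\min\{w_1,w_2\}]_{A_q}\le2^{q-1}\max_i[w_i]_{A_q}$.
\item[\rm(c)] There is $p\in(1,\min\{2,q\})$, depending only on $n,q,M_0$, such that for all balls $B$
\[
w(B)^{1/q}\,\|\ff\|_{L^p(B)}\le C|B|^{1/p}\,\|\ff\|_{L^q_w(B)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Jacobian of $\Psi$ is comparable to $1$, and $\Psi(B)$ lies in a ball of measure comparable to $|B|$. For the even weight it suffices to consider balls centered in $\overline{\RR^n_+}$. On such a ball the reflection at most doubles the integrals of $w$ and $\sigma$.

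(b) Put $\sigma_i=w_i^{-1/(q-1)}$. Then $\min\{w_1,w_2\}^{-1/(q-1)}\le\sigma_1+\sigma_2$. On a given ball, use $\min\{w_1,w_2\}\le w_i$ for the index $i$ with the larger $\langle\sigma_i\rangle_B$.

(c) Take $p$ so close to $1$ that $t=p(q-1)/(q-p)\le r$. H\"older's inequality gives
\[
\langle|\ff|^p\rangle_B^{1/p}\le\langle|\ff|^qw\rangle_B^{1/q}\,\langle\sigma^t\rangle_B^{1/(tq')}.
\]
By Lemma \ref{lem:classical}(a), the last factor is at most $C\langle\sigma\rangle_B^{1/q'}\le C\langle w\rangle_B^{-1/q}$.
\end{proof}

The next lemma is a local form of the standard fact about $we^b$ mentioned in the introduction.

\begin{lemma}\label{lem:exp}
There are $\eta>0$ and $M_1$, depending only on $n,q,M_0$, with the following property. If $b$ is a bounded real function on a cube $Q$ and $\|b\|_{*,Q}\le\eta$, then $we^b$ coincides on $Q$ with a weight $W$ on $\RR^n$ such that $[W]_{A_q}\le M_1$.
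\end{lemma}

\begin{proof}
We may take $Q=(0,1)^n$. Extend $b$ by reflections: $\tilde b=b\circ\pi$, where $\pi(x)_i=\dist(x_i,2\mathbb Z)$. A cube $P$ of side $\ell$ meets at most $(\ell+2)^n$ unit lattice cubes, and $\pi$ is an isometry on each of them. Moreover $\pi(P)\subset\overline{P'}$ for some cube $P'\subset Q$ of side $\min\{\ell,1\}$. Hence $\fint_P|\tilde b-c|\le3^n\fint_{P'}|b-c|$ for all $c$, and so $\|\tilde b\|_{*,\RR^n}\le3^n\eta$.

Let $s=r'\max\{1,1/(q-1)\}$ and $\eta=3^{-n}c_n/s$. Fix a ball $B$ and put $\beta=\tilde b-\langle\tilde b\rangle_B$. By Lemma \ref{lem:classical}(d), $\langle e^{s|\beta|}\rangle_B\le2$. H\"older's inequality and Lemma \ref{lem:classical}(a) then give
\[
\langle we^{\beta}\rangle_B\le2C_0\langle w\rangle_B,\qquad
\langle\sigma e^{-\beta/(q-1)}\rangle_B\le2C_0\langle\sigma\rangle_B .
\]
The constant factor $e^{\langle\tilde b\rangle_B}$ cancels in the $A_q$ product. Thus $W=we^{\tilde b}$ satisfies $[W]_{A_q}\le(2C_0)^qM_0$.
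\end{proof}

Finally, we record three pointwise bounds, valid for $u\in W^{1,1}_0(\Omega)$, $h\in L^1(\Omega)$ and $\varepsilon>0$. Almost everywhere in $\Omega$,
\begin{equation}\label{pot}
|u|\le C_n\,\cI(\nabla u),\qquad
\cI h\le C_n\,\varepsilon\,\mm h+\varepsilon^{1-n}\|h\|_{L^1},\qquad
\cI h\le C_n\,d\,\mm h .
\end{equation}
The first is \cite[Lemma 7.14]{GT}. The other two follow, as in \cite{H}, by splitting the region $|x-y|<\varepsilon$, respectively $|x-y|\le d$, into dyadic annuli.

\section{Reduction of the main theorem to an a priori estimate}\label{sec:reduction}

The following estimate is proved in Sections \ref{sec:local} and \ref{sec:global}.

\begin{theorem}\label{thm:apriori}
Let $1<q<\infty$ and $[w]_{A_q}\le M_0$. There is $\delta_0=\delta_0(\lambda,\Lambda,q,n,M_0)>0$ with the following property. Let $\bA$ be $(\delta_0,\KK)$-BMO, let $\Omega$ be $(\delta_0,\KK)$-Lip, and let $\ff\in L^q_w(\Omega;\RR^n)$. Then every weak solution $u$ of \eqref{pde} with $\nabla u\in L^q_w(\Omega;\RR^n)$ satisfies
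\begin{equation}\label{apriori}
\|\nabla u\|_{L^q_w(\Omega)}\le C\|\ff\|_{L^q_w(\Omega)}+C\,w(\Omega)^{1/q}\|\nabla u\|_{L^1(\Omega)},
\end{equation}
where $C=C(\lambda,\Lambda,q,n,M_0,d)$.
\end{theorem}

Since the estimate is uniform in the weight, the assumption $\nabla u\in L^q_w$ can be removed.

\begin{corollary}\label{cor:reg}
Let $1<p<q$. If $\delta_0$ and $C$ are allowed to depend also on $p$, then \eqref{apriori} holds for every weak solution $u\in W^{1,p}_0(\Omega)$.
\end{corollary}

\begin{proof}
Assume $u\ne0$, and put
\[
\mu=(\mm\nabla u)^{(q-p)/(q-1)},\qquad w_k=\min\{w,\,k\mu^{1-q}\},\quad k=1,2,\dots
\]
By the definitions and Lemma \ref{lem:classical}(c), $[k\mu^{1-q}]_{A_q}\le[\mu]_{A_1}^{q-1}\le C(n,p,q)$. Lemma \ref{lem:elementary}(b) therefore bounds $[w_k]_{A_q}$ in terms of $n,p,q,M_0$ alone. Also
\[
|\nabla u|^qw_k\le k|\nabla u|^q(\mm\nabla u)^{p-q}\le k|\nabla u|^p\in L^1(\Omega).
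\]
So Theorem \ref{thm:apriori} applies with the weight $w_k$. Since $w_k$ increases to $w$ almost everywhere, \eqref{apriori} follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p$ from Lemma \ref{lem:elementary}(c), so that $p<q$ and $p<2<p'$. Choose $\delta$ so that Corollary \ref{cor:reg} holds, with this $p$, both in $L^q_w$ and in unweighted $L^{p'}$.

\emph{Existence.} For $\ff\in L^2$ let $T\ff=\nabla u$, where $u\in W^{1,2}_0(\Omega)$ is the Lax--Milgram solution of \eqref{pde}. Then $\|T\ff\|_{L^2}\le\lambda^{-1}\|\ff\|_{L^2}$. If $\ff\in L^{p'}$, Corollary \ref{cor:reg} gives
\[
\|T\ff\|_{L^{p'}}\le C\|\ff\|_{L^{p'}}+C\|T\ff\|_{L^2}\le C\|\ff\|_{L^{p'}} .
\]
The operator $T$ is symmetric, because $\int T\ff\cdot\bg=\int\bA T\ff\cdot T\bg=\int\ff\cdot T\bg$. By duality, $\|T\ff\|_{L^p}\le C\|\ff\|_{L^p}$ for all $\ff\in L^2$. By density and Poincar\'e's inequality, every $\ff\in L^p$ then has a weak solution $u\in W^{1,p}_0(\Omega)$ with $\|\nabla u\|_{L^p}\le C\|\ff\|_{L^p}$.

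\emph{The estimate.} Let $\ff\in L^q_w$. Lemma \ref{lem:elementary}(c), applied on a ball of radius $2d$ containing $\Omega$, shows that $\ff\in L^p$. It also shows that the solution just constructed satisfies
\[
w(\Omega)^{1/q}\|\nabla u\|_{L^1}\le C\,w(\Omega)^{1/q}\|\ff\|_{L^p}\le C\|\ff\|_{L^q_w} .
\]
Together with Corollary \ref{cor:reg}, this is \eqref{main}.

\emph{Uniqueness.} If $u\in W^{1,1}_0(\Omega)$ and $\nabla u\in L^s$ with $1<s<\infty$, then the zero extension of $u$ lies in $W^{1,s}(\RR^n)$. Since $\Omega$ is Lipschitz, it follows that $u\in W^{1,s}_0(\Omega)$; see \cite[Theorem 5.29]{AF}. In particular, a weak solution with gradient in $L^q_w\subset L^p$ belongs to $W^{1,p}_0(\Omega)$. Now let $u\in W^{1,p}_0(\Omega)$ solve \eqref{pde} with $\ff=0$. Corollary \ref{cor:reg} gives $\nabla u\in L^{p'}\subset L^2$. Hence $u\in W^{1,2}_0(\Omega)$, and $u=0$ by \eqref{ell}.
\end{proof}

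\section{Local estimates in a half-space}\label{sec:local}

This section contains the main step. Equations in $\RR^n_+$ are understood in the sense of distributions.

\begin{theorem}\label{thm:local}
Let $1<q<\infty$ and $[w]_{A_q}\le M_0$. There are $\delta_1>0$ and $C$, depending only on $\lambda,\Lambda,q,n,M_0$, with the following property. Let $Q\subset\RR^n_+$ be a cube, and let $\bA$ be symmetric and satisfy \eqref{ell} on $Q$, with $\|\bA\|_{*,Q}\le\delta_1$. Suppose that $v\in W^{1,1}_0(Q)$, that $\nabla v,\bg\in L^q_w(Q;\RR^n)$ and $h\in L^1(Q)$, and that
\[
\dv\bA\nabla v=\dv\bg+h\qquad\text{in }\RR^n_+ .
\]
Then
\[
\|\nabla v\|_{L^q_w(Q)}\le C\,\big\||\bg|+\cI h\big\|_{L^q_w(Q)} .
\]
\end{theorem}

We first treat constant coefficients.

\begin{lemma}\label{lem:const}
Let $\bE$ be a constant symmetric matrix satisfying \eqref{ell}, let $[W]_{A_q}\le M_1$, and let $U\subset\RR^n_+$ be bounded and open. Suppose that $v\in W^{1,1}_0(U)$, $\bg\in L^q_W(U;\RR^n)$, $h\in L^1(U)$, and $\dv\bE\nabla v=\dv\bg+h$ in $\RR^n_+$. Then
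\[
\|\nabla v\|_{L^q_W(U)}\le C(\lambda,\Lambda,q,n,M_1)\,\big\||\bg|+\cI h\big\|_{L^q_W(U)} .
\]
\end{lemma}

\begin{proof}
Choose an orthogonal matrix $O$ such that $L=\bE^{1/2}O$ maps $\RR^n_+$ onto itself. Since $LL^T=\bE$, we have $\Delta(v\circ L)=\dv(L^{-1}\bg\circ L)+h\circ L$ in $\RR^n_+$. Also $\cI(h\circ L)\le C(\cI h)\circ L$. By Lemma \ref{lem:elementary}(a), we may therefore assume that $\bE$ is the identity and that $W$ is even in $x_n$.

Write $x^*=(x',-x_n)$. Extend $v,h,g_1,\dots,g_{n-1}$ from $\RR^n_+$ to odd functions of $x_n$, and $g_n$ to an even one. Then $v\in W^{1,1}(\RR^n)$. For $\varphi\in C_c^\infty(\RR^n)$ and $\psi(x)=\varphi(x)-\varphi(x^*)$,
\[
\int_{\RR^n}\big[(\nabla v-\bg)\cdot\nabla\varphi+h\varphi\big]\,dx=\int_{\RR^n_+}\big[(\nabla v-\bg)\cdot\nabla\psi+h\psi\big]\,dx .
\]
The right side is zero. Indeed, let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Since $|\psi|\le C|x_n|$, the test functions $\chi(kx_n)\psi$ and their gradients converge boundedly on $\RR^n_+$ to $\psi$ and $\nabla\psi$ as $k\to\infty$.

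Thus $\Delta v=\dv\bg+h$ in $\RR^n$. All three functions have compact support, and $\bg\in L^p$ for some $p>1$ by Lemma \ref{lem:elementary}(c). Convolution with the fundamental solution of $\Delta$ gives
\[
\partial_iv=-\sum_jR_iR_jg_j+\frac1{|S^{n-1}|}\,\frac{x_i}{|x|^n}*h .
\]
The sum is bounded in $L^q_W(\RR^n)$ by Lemma \ref{lem:classical}(b), and $\|\bg\|_{L^q_W(\RR^n)}^q=2\|\bg\|_{L^q_W(U)}^q$. On $\RR^n_+$ the last term is at most $C\,\cI(h\mathbf 1_U)$ in absolute value, because $|x-y^*|\ge|x-y|$ for $x,y\in\RR^n_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\eta$ and $M_1$ from Lemma \ref{lem:exp}. Let $K>0$, to be fixed at the end, and put $\delta_1=\eta/K$ and $H=|\bg|+\cI h$. Let $\mathcal S$ be the space of all symmetric $n\times n$ matrices, of dimension $m=n(n+1)/2$. We claim that for \emph{every} $\bE\in\mathcal S$,
\begin{equation}\label{key}
\int_Q|\nabla v|^q\,we^{-K|\bA-\bE|}\,dx\le C_1\int_Q\big(H^q+|\bA-\bE|^q|\nabla v|^q\big)\,we^{-K|\bA-\bE|}\,dx,
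\end{equation}
where $C_1=C_1(\lambda,\Lambda,q,n,M_0)$ does not depend on $K$ or $\bE$.

If $|\bA-\bE|>\lambda/2$ throughout $Q$, then \eqref{key} holds as soon as $C_1\ge(2/\lambda)^q$. Otherwise the eigenvalues of $\bE$ lie in $[\lambda/2,2\Lambda]$. By the triangle inequality, the function $b=-K|\bA-\bE|$ satisfies $\|b\|_{*,Q}\le K\|\bA\|_{*,Q}\le\eta$. So $we^b$ agrees on $Q$ with a weight $W$ such that $[W]_{A_q}\le M_1$. Lemma \ref{lem:const}, applied with this weight to the equation
\[
\dv\bE\nabla v=\dv\big(\bg+(\bE-\bA)\nabla v\big)+h,
\]
gives \eqref{key}.

Now integrate \eqref{key} with respect to Lebesgue measure $d\bE$ on $\mathcal S$. For each $x\in Q$ and $s\ge0$,
\[
\int_{\mathcal S}|\bA(x)-\bE|^s\,e^{-K|\bA(x)-\bE|}\,d\bE=\gamma_sK^{-m-s},\qquad\text{where}\quad\gamma_s=\int_{\mathcal S}|X|^se^{-|X|}\,dX .
\]
After using Tonelli's theorem and dividing by $\gamma_0K^{-m}$, we obtain
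\[
\int_Q|\nabla v|^qw\,dx\le C_1\int_QH^qw\,dx+\frac{C_1\gamma_q}{\gamma_0K^q}\int_Q|\nabla v|^qw\,dx .
\]
Choose $K^q=2C_1\gamma_q/\gamma_0$. The last integral is finite by hypothesis, so it can be absorbed.
\end{proof}

\section{The global estimate on Lipschitz domains}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Let $\delta_0\le1/2$ and fix $z\in\overline\Omega$. Interior and boundary points are handled together. In Steps 1--3 the constants do not depend on $d$.

\emph{Step 1: a chart.} We claim that there are a cube $Q=(-a,a)^{n-1}\times(0,2a)$ with $a\le8\sqrt n$, and a map
\[
\Psi(y)=x_0+O\big(y',\,y_n+\Gamma(y')\big),\qquad O\text{ orthogonal},\quad\Gamma(0)=0,\quad\|\nabla\Gamma\|_{L^\infty}\le\delta_0,
\]
such that
\begin{equation}\label{chart}
B_2(z)\cap\Omega=B_2(z)\cap\Psi(\RR^n_+)\subset\Psi(Q)\subset\Omega .
\end{equation}
Any such $\Psi$ is measure preserving and $2$-bi-Lipschitz on $\RR^n$.

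If $\dist(z,\partial\Omega)>2\sqrt n$, take $a=2$ and let $\Psi$ be the translation that moves the center of $Q$ to $z$. Otherwise choose $x_0\in\partial\Omega$ with $|x_0-z|\le2\sqrt n$, take $O$ and $\Gamma$ from the $(\delta_0,\KK)$-Lip condition at $x_0$, and let $a=8\sqrt n$. Then $\Omega$ and $\Psi(\RR^n_+)$ agree in $B_\KK(x_0)$. Since $\KK=40n$, \eqref{chart} follows from
\[
B_2(z)\subset B_{4\sqrt n}(x_0)\subset\Psi(B_a(0)),\qquad\Psi(Q)\subset B_{32n}(x_0).
\]

\emph{Step 2: cutting off.} Take $\zeta\in C_c^\infty(B_2(z))$ with $0\le\zeta\le1$, $|\nabla\zeta|\le2$ and $\zeta=1$ on $B_1(z)$. Put
\[
v=\zeta u,\qquad\bg=\zeta\ff+u\,\bA\nabla\zeta,\qquad h=(\bA\nabla u-\ff)\cdot\nabla\zeta .
\]
By \eqref{chart}, these functions vanish outside $\Psi(Q)$, and $v\in W^{1,1}_0(\Psi(Q))$. By \eqref{pot} and Lemma \ref{lem:classical}(b), $u\in L^q_w(\Omega)$, so $\nabla v,\bg\in L^q_w$. Also by \eqref{pot},
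\begin{equation}\label{data}
|\bg|+\cI h\le C\big(|\ff|+\cI\ff+\cI(\nabla u)\big)\qquad\text{in }\Omega.
\end{equation}
If $\varphi$ is Lipschitz with compact support in $\Psi(\RR^n_+)$, then $\zeta\varphi$ has compact support in $\Omega$. Hence
\begin{equation}\label{cut}
\int\big[(\bA\nabla v-\bg)\cdot\nabla\varphi+h\varphi\big]\,dx=\int_\Omega(\bA\nabla u-\ff)\cdot\nabla(\zeta\varphi)\,dx=0 .
\end{equation}

\emph{Step 3: flattening.} Let $J=(\nabla\Psi)^{-1}$. Its singular values lie in $[1/2,2]$, and $|J-O^T|\le\delta_0$. Changing variables in \eqref{cut} gives
\[
\dv\tilde\bA\nabla(v\circ\Psi)=\dv\big(J(\bg\circ\Psi)\big)+h\circ\Psi\quad\text{in }\RR^n_+,\qquad\tilde\bA=J(\bA\circ\Psi)J^T .
\]
On $Q$ the matrix $\tilde\bA$ is symmetric, has eigenvalues in $[\lambda/4,4\Lambda]$, and differs from $O^T(\bA\circ\Psi)O$ by at most $C\delta_0$.

Let $P\subset Q$ be a cube with center $y$ and side $\ell$. Then $\Psi(P)\subset B\cap\Omega$, where $B$ is the ball of center $\Psi(y)\in\Omega$ and radius $\sqrt n\,\ell\le16n<\KK$. Since $|B|=C_n|P|$,
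\[
\fint_P\big|\bA\circ\Psi-\langle\bA\rangle_{B\cap\Omega}\big|\le C_n\fint_{B\cap\Omega}\big|\bA-\langle\bA\rangle_{B\cap\Omega}\big|\le C_n\delta_0 .
\]
Hence $\|\tilde\bA\|_{*,Q}\le C(n,\Lambda)\delta_0$. Furthermore, $[w\circ\Psi]_{A_q}\le C(n,q)M_0$ by Lemma \ref{lem:elementary}(a). So Theorem \ref{thm:local} applies with the weight $w\circ\Psi$ once $\delta_0=\delta_0(\lambda,\Lambda,q,n,M_0)$ is small enough. We change variables back, using $\cI(h\circ\Psi)\le2^{n-1}(\cI h)\circ\Psi$ and \eqref{data}, and find
\begin{equation}\label{ball}
\|\nabla u\|_{L^q_w(B_1(z)\cap\Omega)}\le C\,\big\||\ff|+\cI\ff+\cI(\nabla u)\big\|_{L^q_w(\Omega)} .
\end{equation}

\emph{Step 4: summation.} Cover $\overline\Omega$ by at most $(2d+1)^n$ balls $B_1(z)$ with $z\in\overline\Omega$, and add the inequalities \eqref{ball}. Estimate $\cI\ff$ by the third bound in \eqref{pot} and $\cI(\nabla u)$ by the second, and apply Lemma \ref{lem:classical}(b). This gives, for every $\varepsilon>0$,
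\[
\|\nabla u\|_{L^q_w(\Omega)}\le C\|\ff\|_{L^q_w(\Omega)}+C\varepsilon\|\nabla u\|_{L^q_w(\Omega)}+C\varepsilon^{1-n}w(\Omega)^{1/q}\|\nabla u\|_{L^1(\Omega)},
\]
with $C=C(\lambda,\Lambda,q,n,M_0,d)$. The choice $\varepsilon=1/(2C)$ yields \eqref{apriori}.
\end{proof}

\appendix
\section{The uniqueness class}

In Theorem \ref{thm:main}, as in the proof given in \cite{AMP}, the exponent $p$ is fixed before $\delta$. This order is necessary: no $\delta>0$ gives uniqueness in $\bigcup_{s>1}W^{1,s}_0(\Omega)$. The example is Serrin's \cite{Ser}.

Let $\Omega=B_1(0)$ and $\bA=\mathbb I+\varepsilon\,x\otimes x/|x|^2$, where $\mathbb I$ is the identity and $0<\varepsilon<\min\{1,\delta/2\}$. Then $\bA$ is $(\delta,\KK)$-BMO for every $\KK$, and $\Omega$ is $(\delta,\KK)$-Lip for small $\KK$. The equation $(1+\varepsilon)a(a+n-2)=n-1$ has roots $1-n<a_-<0<a_+<1$. The function
\[
u(x)=\big(|x|^{a_-}-|x|^{a_+}\big)\frac{x_1}{|x|}
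\]
belongs to $W^{1,s}_0(\Omega)$ for $1<s<n/(1-a_-)$ and satisfies $\dv\bA\nabla u=0$ away from the origin. Since $x_1$ has mean zero on spheres, the flux of $\psi\bA\nabla u$ through $\partial B_\rho(0)$ is $O(\rho^{a_-+n-1})$ for each test function $\psi$. This tends to zero with $\rho$, so $u$ is a nonzero weak solution of \eqref{pde} with $\ff=0$.

\begin{thebibliography}{99}

\bibitem{AF} R. A. Adams and J. J. F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{AMP} K. Adimurthi, T. Mengesha and N. C. Phuc, Gradient weighted norm inequalities for linear elliptic equations with discontinuous coefficients, \emph{Appl. Math. Optim.} 83 (2021), 327--371; arXiv:1806.00423.

\bibitem{BMMST} \'A. B\'enyi, J. M. Martell, K. Moen, E. Stachura and R. H. Torres, Boundedness results for commutators with BMO functions via weighted estimates: a comprehensive approach, arXiv:1710.08515.

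\bibitem{BDS} M. Bul\'\i\v{c}ek, L. Diening and S. Schwarzacher, Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems, \emph{Anal. PDE} 9 (2016), 1115--1151.

\bibitem{B} S.-S. Byun, Elliptic equations with BMO coefficients in Lipschitz domains, \emph{Trans. Amer. Math. Soc.} 357 (2005), 1025--1046.

\bibitem{BW} S.-S. Byun and L. Wang, Elliptic equations with BMO coefficients in Reifenberg domains, \emph{Comm. Pure Appl. Math.} 57 (2004), 1283--1310.

\bibitem{CP} L. A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

\bibitem{CFL} F. Chiarenza, M. Frasca and P. Longo, $W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients, \emph{Trans. Amer. Math. Soc.} 336 (1993), 841--853.

\bibitem{CF} R. R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, \emph{Studia Math.} 51 (1974), 241--250.

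\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, \emph{Ann. of Math.} 103 (1976), 611--635.

\bibitem{DiF} G. Di Fazio, $L^p$ estimates for divergence form elliptic equations with discontinuous coefficients, \emph{Boll. Un. Mat. Ital. A} (7) 10 (1996), 409--420.

\bibitem{DK} H. Dong and D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, \emph{Trans. Amer. Math. Soc.} 370 (2018), 5081--5130.

\bibitem{DO} L. D'Onofrio, Regularity for elliptic equations with coefficients of small mean oscillation, arXiv:2608.10813.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{H} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

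\bibitem{HP} T. Hyt\"onen and C. P\'erez, Sharp weighted bounds involving $A_\infty$, \emph{Anal. PDE} 6 (2013), 777--818.

\bibitem{IS} T. Iwaniec and C. Sbordone, Riesz transforms and elliptic PDEs with VMO coefficients, \emph{J. Anal. Math.} 74 (1998), 183--212.

\bibitem{JN} F. John and L. Nirenberg, On functions of bounded mean oscillation, \emph{Comm. Pure Appl. Math.} 14 (1961), 415--426.

\bibitem{SWW} O. Saari, H.-Y. Wang and Y. Wei, Sparse gradient bounds for divergence form elliptic equations, arXiv:2402.16213.

\bibitem{Ser} J. Serrin, Pathological solutions of elliptic differential equations, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 18 (1964), 385--387.

\bibitem{Sh} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, \emph{Ann. Inst. Fourier} 55 (2005), 173--197.

\bibitem{YYY} S. Yang, D. Yang and W. Yuan, Global gradient estimates for Dirichlet problems of elliptic operators with a BMO anti-symmetric part, arXiv:2201.00909.

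\end{thebibliography}

\end{document}
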